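# Arveson's minimality theorem in several parameters, and Markov semigroups with a dilation but no full dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Arveson's cocycle formula for the minimal part of a dilation to all directed monoids, and determine the submonoids of groups for which his criterion for minimality holds. Our main result is that in three or more parameters the criterion cannot be restored by choosing another dilation. We construct three commuting unital completely positive maps on a matrix algebra that have a dilation, although every dilation has a type III summand. This solves a problem of Shalit and Skeide. The same holds in continuous time.

## 1. Introduction

Let $S$ be a monoid. An *$E_0$-semigroup* over $S$ on a von Neumann algebra $M\subseteq B(H)$ is an action $\alpha$ of $S$ by normal unital $*$-endomorphisms. A *Markov semigroup* is an action by normal unital completely positive (u.c.p.) maps. Continuity and separability are assumed only where stated. We write $\mathbb N=\{0,1,\dots\}$.

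A *dilation* of a Markov semigroup $T$ on $B$ is a triple $(M,\alpha,p)$ with $pMp=B$ and $p\alpha_t(b)p=T_t(b)$ for $b\in B$. The nonzero projection $p$ is then *increasing*, meaning $\alpha_t(p)\ge p$, and
$$p\alpha_t(a)p=T_t(pap)\qquad(a\in M).\tag{1}$$
The dilation is *full* if $p$ has central support $1$.

Call a projection $r$ *multiplicative* if it is increasing and the compression of $\alpha$ to $rMr$ consists of endomorphisms. By the proof of [A1, Prop. 1.7], the latter condition means that $r$ commutes with every $\alpha_t(rMr)$. The dilation is *minimal* if $1$ is the only multiplicative projection above $p$.

A *projective cocycle* is a family of projections $q_t\in M\cap\alpha_t(M)'$ with $q_{st}=q_s\alpha_s(q_t)$. Let $M_+$ be the weakly closed algebra generated by all $\alpha_t(pMp)$, and let $p_+$ be the projection onto $[M_+pH]$.

### Known results

For continuous semigroups over $\mathbb R_+$ on separable spaces, Arveson [A1] proved the following (see also [A2, §8.9]).

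* **Theorems A and 3.5.** The smallest multiplicative projection above $p$ is $p_+$, and $p_+=p_\infty q_\infty$. Here $p_\infty=\sup_t\alpha_t(p)$ and $q_\infty=\inf_tq_t$, where $q$ is the smallest projective cocycle with $q_t\ge p$.
* **Theorem B.** If $M$ is a factor, the conditions "minimal", "$p_+=1$" and "$M_+=M$" are equivalent.

In particular, every one-parameter dilation compresses to a full one. If $B=M_n(\mathbb C)$, it compresses to a dilation on a type I factor.

The most complete treatment of general monoids is by Shalit and Skeide [SS2]. They recover the one-parameter equivalences and show that minimality splits into several notions in general. They prove that a Markov semigroup over (the opposite of) an Ore monoid has a full dilation if and only if its GNS-subproduct system embeds into a product system. Over $\mathbb N^2$ a full dilation always exists ([SS2]; see also [So]). Over $\mathbb N^3$ there are Markov semigroups with no dilation on a type I factor [SS1], and indeed with no dilation at all [SS2].

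This leaves open whether Arveson's conclusion holds for *some* dilation whenever a dilation exists. It is one of the two problems that [SS2] singles out as most prominent:

> Does there exist a Markov semigroup that admits a (necessarily strong) dilation, but no full dilation?

### New results

Call $S$ *directed* if $sS\cap tS\ne\emptyset$ for all $s,t$. Call it a *chain* if always $s\in tS$ or $t\in sS$. Every commutative monoid is directed.

**Theorem 1.**

(a) If $S$ is directed, the smallest multiplicative projection above $p$ is $p_\infty q_\infty$. Hence the dilation is minimal if and only if $p_\infty=1$ and the only projective cocycle above $p$ is $q_t\equiv1$.

(b) Let $S$ be a submonoid of a group. Theorem B holds for all $E_0$-semigroups over $S$ on factors if and only if $S$ is a chain.

The "if" half of (b) is essentially the known one-parameter argument. The next theorem is our main result.

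**Theorem 2.** Let $d\ge3$, and let $S=\mathbb N^d$ or $S=\mathbb R_+^d$. There is a norm-continuous Markov semigroup $T$ over $S$ on $M_n(\mathbb C)$, with $n\le92$, such that:

(i) $T$ has a continuous minimal dilation on an algebra with separable predual;

(ii) for every dilation $(M,\alpha,p)$ of $T$, continuous or not, $M$ has a nonzero type III summand.

In particular, $T$ has no full dilation and no dilation on a factor.

The last assertion follows from (ii), since in either case $M$ would be a factor with a minimal projection. For $\mathbb N^d$ the bound $d\ge3$ is sharp, by the results quoted above. We do not decide the case $\mathbb R_+^2$.

Arveson's conclusion does not even hold approximately.

**Theorem 3.** For some $n$ there is a commuting triple of u.c.p. maps on $M_n(\mathbb C)$ that has a dilation but is not a limit of commuting triples on $M_n(\mathbb C)$ that have full dilations.

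The idea is to encode two commuting unitaries in a $1\times1\times2$ lattice box with one vertex deleted. Every dilation must supply an algebra at the missing vertex that separates the two unitaries. Beyond standard operator algebra, Theorem 2 uses only the perfect embezzlement protocol of [CLP], and Theorem 3 uses only [JNVWY].

## 2. Proof of Theorem 1

Normal homomorphisms preserve infima of projections. Hence infima of multiplicative projections are multiplicative, and pointwise infima of projective cocycles are projective cocycles. So for any $S$ there are a smallest multiplicative projection $p^\sharp\ge p$ and a smallest projective cocycle $q$ above $p$.

The compression of $\alpha$ to $p^\sharp Mp^\sharp$ is a minimal dilation, because its multiplicative projections are multiplicative for $\alpha$.

**Lemma 4.** A projection $r\in M$ is multiplicative if and only if there is a projective cocycle $c$ with $r=c_t\alpha_t(r)$ for all $t$.

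*Proof.* Given $c$, we have $r\le\alpha_t(r)$, and $r\alpha_t(a)=c_t\alpha_t(a)=\alpha_t(a)r$ for $a\in rMr$.

Conversely, let $r$ be multiplicative. Let $c_t$ be the supremum of $\alpha_t(u)r\alpha_t(u)^*$ over the unitaries $u\in M$. It lies in $M\cap\alpha_t(M)'$ and has range $[\alpha_t(M)rH]$. Since
$$\alpha_t(r)\alpha_t(a)r=\alpha_t(rar)r=r\alpha_t(rar),$$
we get $c_t\alpha_t(r)=r$. By normality, $c_s\alpha_s(c_t)$ has range $[\alpha_{st}(M)c_s\alpha_s(r)H]=[\alpha_{st}(M)rH]$. So it equals $c_{st}$. ∎

*Proof of (a).* Direct $S$ by $s\preceq st$, and put $r_t=q_t\alpha_t(p)\ge p$. Then $r_{st}=q_s\alpha_s(r_t)\ge r_s$. The net $q_t$ decreases and the net $\alpha_t(p)$ increases, so $r:=\sup r_t=p_\infty q_\infty$. Since $sS$ is cofinal, $q_s\alpha_s(r)=r$. Thus $r$ is multiplicative.

If $c$ is the cocycle given by Lemma 4 for $p^\sharp$, then $q\le c$. Hence $r_t\le c_t\alpha_t(p^\sharp)=p^\sharp$, and $r=p^\sharp$. ∎

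*Proof of (b).* As in [A1, Prop. 3.14], $p_+$ is the central support of $p$ in $M_+$. Write $p_+=\sum v_iv_i^*$ with partial isometries $v_i\in M_+p$. For $a\in M$ we get $p_+ap_+=\sum v_i(v_i^*av_j)v_j^*\in M_+$. In a factor, therefore, $p_+=1$ if and only if $M_+=M$. It also follows that $p_+$ commutes with $\alpha_t(p_+Mp_+)\subseteq M_+$. Since $p^\sharp H$ is $M_+$-invariant, $p_+\le p^\sharp$. Consequently,
$$p_+=p^\sharp\iff p_+\text{ is increasing}.$$

Suppose $S$ is a chain, and let $x\in pMp$. If $t\in sS$, the range of $\alpha_s(x)$ lies in $\alpha_t(p)H$. If $s\in tS$, then $\alpha_s(x)$ commutes with $\alpha_t(p_+)$. So $\alpha_t(p_+)H$ is $M_+$-invariant and contains $pH$. Thus $p_+$ is increasing, and Theorem B follows.

Now suppose $a\notin bS$ and $b\notin aS$. In the ambient group put $A=S\cup Sa^{-1}b$. Let $H$ have an orthonormal basis $\delta_I$ indexed by the finite subsets of $A$. For finite $F\subseteq A\setminus tA$, define an isometry by $v_{t,F}\delta_I=\delta_{F\cup tI}$. Since $v_{s,F}v_{t,F'}=v_{st,F\cup sF'}$, the formula
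$$\alpha_t(x)=\sum_Fv_{t,F}\,x\,v_{t,F}^*$$
defines an $E_0$-semigroup on $B(H)$. A projection is increasing exactly when its range is invariant under all $v_{t,F}^*$. Note that $v_{t,F}^*\delta_I$ is $0$ or $\delta_{A\cap t^{-1}I}$.

Let $S^\times=S\cap S^{-1}$ and $pH=[\delta_I:I\subseteq S^\times]$. Suppose $u\in S^\times$ and $t^{-1}u\in A$. An equation $t^{-1}u=sa^{-1}b$ would give $b^{-1}a=u^{-1}ts\in S$, which is excluded. So $t^{-1}u\in S$, and hence $t^{-1}u\in S^\times$. Thus $p$ is increasing.

The space $[\delta_I:I\subseteq S]$ is $M_+$-invariant, so it contains $p_+H$. Now
$$\delta_{\{b\}}=\alpha_b(|\delta_{\{1\}}\rangle\langle\delta_\emptyset|)\delta_\emptyset\in p_+H,\qquad v_{a,\emptyset}^*\delta_{\{b\}}=\delta_{\{a^{-1}b\}}\notin p_+H.$$
Hence $p_+\ne p^\sharp$. Compressing to $p^\sharp$ does not change $p_+$. It gives a minimal dilation on $B(p^\sharp H)$ that violates Theorem B. ∎

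## 3. A Markov semigroup built from two commuting unitaries

A *datum* consists of:

* a separable Hilbert space $K$ and a nonzero finite-dimensional subspace $Y\subseteq K$;
* a finite-dimensional Hilbert space $Z$ with orthonormal basis $z_0,z_1,\dots$;
* unitaries $U$ on $Z\otimes K$ and $V$ on $K\otimes Z$ such that $U\otimes1$ commutes with $1\otimes V$, $U$ is the identity on $z_0\otimes K$, and $V$ is the identity on $K\otimes z_0$.

To a datum we attach a Markov semigroup over $\mathbb N^3$ together with a dilation. Compressing a Fock-type construction and then unitalizing is a device from [ShSo] and [SS2].

### A product system on a box with a hole

Give $Q=\{0,1\}\times\{0,1\}\times\{0,1,2\}$ the product order, and write its points as three-digit strings. Put $w=011$ and $D=Q\setminus\{w\}$. Divide $D$ into six classes on four levels.

| level | classes |
|---|---|
| 0 | $\{000,100\}$ |
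| 1 | $\{001,101\}$ and $D_U=\{010,110\}$ |
| 2 | $\{111\}$ and $D_V=\{002,012\}$ |
| 3 | $\{102,112\}$ |

If $k\le l$ in $D$, then either $k$ and $l$ lie in the same class, or $l$ has higher level than $k$.

Attach $Z$, $K$, $Z$ to the level steps $0\to1$, $1\to2$, $2\to3$ respectively. For $k\le l$, let $E(k,l)$ be the tensor product of the spaces attached to the steps between their levels. The empty product is $\mathbb C$.

For $k\le l\le m$, define a unitary $E(k,l)\otimes E(l,m)\to E(k,m)$, written $x\otimes y\mapsto xy$. It is the canonical identification, with two exceptions that occur when $k,l,m$ lie in three different classes:

* if $l\in D_U$, it is $U$ on the first two tensor factors;
* if $l\in D_V$, it is $V$ on the last two tensor factors.

This product is associative. For a chain of four points, two of which share a class, this is immediate. Otherwise it follows from the commutation of $U\otimes1$ and $1\otimes V$.

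### An $E_0$-semigroup

For $k\in D$, put $H_k=\bigoplus_{m\in D,\,m\ge k}E(k,m)$ and $N_k=B(H_k)$. For $k\le l$, multiplication gives an isometry $W_{kl}:E(k,l)\otimes H_l\to H_k$ with range $\bigoplus_{m\ge l}E(k,m)$. Define normal $*$-homomorphisms $\pi_{kl}:N_l\to N_k$ by
$$\pi_{kl}(a)=W_{kl}(1\otimes a)W_{kl}^*.$$
Associativity gives $\pi_{kl}\pi_{lm}=\pi_{km}$.

Next we fill the hole. For $l>w$, put $\pi_{wl}(a)=(\pi_{kl}(a))_{k<w}$. Let $N_w\subseteq\bigoplus_{k<w}N_k$ be the weakly closed algebra generated by these elements. Let $\pi_{kw}$ be the coordinate maps, and $\pi_{ww}=\mathrm{id}$. Then $\pi_{kl}\pi_{lm}=\pi_{km}$ holds throughout $Q$; for $m=w$ it suffices to check this on generators.

On $N=\bigoplus_{k\in Q}N_k$, define $\kappa_t(a)_k=\pi_{k,k+t}(a_{k+t})$ if $k+t\in Q$, and $\kappa_t(a)_k=0$ otherwise. Since $Q$ is order-convex, $\kappa$ is a semigroup of normal endomorphisms over $\mathbb N^3$. Its unitalization
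$$\alpha_t(a,\lambda)=\big(\kappa_t(a)+\lambda(1-\kappa_t(1)),\ \lambda\big)$$
is an $E_0$-semigroup on $N\oplus\mathbb C$, which has separable predual.

### A finite-dimensional corner

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the generators of $\mathbb N^3$. An *edge* is a pair $(k,k+\varepsilon_i)$ of points of $D$. A *face* is a pair $(k,k+\varepsilon_i+\varepsilon_j)$, $i\neq j$, whose four corners lie in $D$. There are sixteen edges and six faces. Define finite-dimensional subspaces $X(k,m)\subseteq E(k,m)$ as follows.

* $X(k,k)=\mathbb C$, with unit vector $1_k$.
* For an edge, $X(k,m)$ is obtained from $E(k,m)$ by replacing $K$ with $Y$.
* For a face with intermediate corners $l,l'$, put $X(k,m)=[X(k,l)X(l,m)]\cap[X(k,l')X(l',m)]$.
* In all other cases, $X(k,m)=0$.

Let $G_k=\bigoplus_mX(k,m)\subseteq H_k$, with projection $P_k$. Put $P_w=0$ and $p=((P_k)_k,1)$.

We claim that $p$ is increasing. It suffices to show $\pi_{kl}(1-P_l)x=0$ for $x\in X(k,m)$ and $l=k+\varepsilon_i\in Q$. There are three cases.

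* If $l\in D$ and $m\not\ge l$, then $x$ is orthogonal to the range of $W_{kl}$.
* If $l\in D$ and $m\ge l$, then $x\in[X(k,l)X(l,m)]\subseteq W_{kl}(E(k,l)\otimes G_l)$.
* If $l=w$, then $\pi_{kw}(N_w)$ is supported on $\bigoplus_{m>w}E(k,m)$, while $X(k,m)=0$ whenever $k<w<m$.

Thus $(N\oplus\mathbb C,\alpha,p)$ dilates a Markov semigroup $\varphi$ on the finite-dimensional algebra
$$B=\bigoplus_{k\in D}B(G_k)\oplus\mathbb C.$$
The map $\varphi_t$ sends $B(G_l)$ into $B(G_{l-t})$, or to $0$ if $l-t\notin D$. Moreover,
$$\varphi_{l-k}(|y\rangle\langle1_l|)\,x=P_k(xy)\qquad(x\in X(k,l),\ y\in X(l,m)).\tag{2}$$

## 4. Passing to matrix algebras and to continuous time

**Lemma 5.** Let $F_t\subseteq B(H)$, $t\in\mathbb N^d$, be norm-closed subspaces with
$$F_0=\mathbb C1,\qquad F_sF_t\subseteq F_{s+t},\qquad F_s^*F_{s+t}\subseteq F_t.$$
Make $F_t$ a Hilbert space by $y^*x=\langle x,y\rangle1$, and put $\beta_t(b)=\sum xbx^*$, summed over an orthonormal basis of $F_t$. Then there are an $E_0$-semigroup $\alpha$ on a von Neumann algebra $M\subseteq\ell^\infty(\mathbb N^d,B(H))$ and an isomorphism $j$ of $B(H)$ onto an ideal of $M$ such that $\alpha_t(j(b))j(1)=j(\beta_t(b))$.

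*Proof.* Let $M$ consist of the bounded families $(a_t)$ such that $a_{s+t}x=xa_t$ and $a_{s+t}^*x=xa_t^*$ for all $s,t$ and all $x\in F_s$. This is a von Neumann algebra, invariant under the shifts $\alpha_s(a)_t=a_{s+t}$.

For $x\in F_s$ we have $\beta_{s+t}(b)x=x\beta_t(b)$. Indeed, on a vector $yh$ with $y\in F_t$, both sides give $xybh$. If $h\perp F_tH$, then $xh\perp F_{s+t}H$ by the third hypothesis, and both sides vanish.

So $j(b)=(\beta_t(b))_t$ lies in $M$, and $j$ is an injective $*$-homomorphism. For $a\in M$, the relations $a_tx=xa_0$ give $aj(b)=j(a_0b)$. Both assertions follow. ∎

**Proposition 6.** Let $G=\bigoplus_vG_v$ be finite-dimensional, let $B=\bigoplus_vB(G_v)$, and let $\mathbb E:B(G)\to B$ take the block diagonal part. Suppose a Markov semigroup $\varphi$ over $\mathbb N^d$ on $B$ has a dilation with separable predual. Then so does the Markov semigroup on $B(G)$ given by $\Phi_0=\mathrm{id}$ and $\Phi_t=\varphi_t\circ\mathbb E$ for $t\ne0$.

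*Proof.* Let $(M,\alpha,p)$ dilate $\varphi$. The projections $1_{G_v}$ have orthogonal central supports, and these cut $M$ down to type I factors. We obtain inequivalent irreducible normal representations $\pi_v$ of $M$ on separable spaces $H_v$, with $\pi_v(p)H_v=G_v$. Consider the intertwiner spaces
$$I_t(u,v)=\{x\in B(H_v,H_u):\ \pi_u(\alpha_t(a))x=x\pi_v(a)\text{ for all }a\in M\}.$$
They satisfy $I_0(u,v)=\delta_{uv}\mathbb C$ and
$$I_s(u,v)I_t(v,v')\subseteq I_{s+t}(u,v'),\qquad I_s(u,v)^*I_{s+t}(u,v')\subseteq I_t(v,v').$$
In particular, they are separable Hilbert spaces. A nondegenerate normal representation of $B(H_v)$ is a multiple of the identity representation. Hence
$$\pi_u(\alpha_t(b))=\sum_v\sum_xx\,\pi_v(b)\,x^*\qquad(b\in B),\tag{3}$$
where $x$ runs through an orthonormal basis of $I_t(u,v)$.

We now identify all the vertices $v$ by a reduced-word construction, modelled on free products. For $t\neq0$, call $x\in I_t(u,v)$ a *letter* of degree $t$, with left vertex $u$ and right vertex $v$. A vector of $H_u$ has left vertex $u$. Say that $(x,y)$ *matches* if the right vertex of $x$ is the left vertex of $y$. Let $H$ be the Hilbert direct sum of all spaces
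$$I_{t_1}(u_1,v_1)\otimes\cdots\otimes I_{t_r}(u_r,v_r)\otimes H_{u_{r+1}},\qquad r\ge0,\quad t_i\ne0,\quad v_i\ne u_{i+1}.$$
For a letter $x$ and an elementary tensor $y\otimes\zeta$ with first factor $y$ (so $\zeta$ is absent if $r=0$), put
$$\lambda(x)(y\otimes\zeta)=\begin{cases}xy\otimes\zeta&\text{if }(x,y)\text{ matches},\\ x\otimes y\otimes\zeta&\text{otherwise.}\end{cases}$$
Distinct summands are sent to distinct summands, so $\lambda(x)$ is $\|x\|$ times an isometry. Its adjoint kills $y\otimes\zeta$ if $x$ and $y$ have different left vertices, or if $y$ is a letter with $\deg x\not\le\deg y$. Otherwise the adjoint gives $x^*y\otimes\zeta$, where $x^*y$ is a scalar if the degrees are equal.

Write $\lambda(c)=c1$ for scalars. For letters $x,y,y'$, these formulas give three rules.

1. If $(x,y)$ matches, then $\lambda(x)\lambda(y)=\lambda(xy)$.
2. If $\deg x\le\deg y$, then $\lambda(x)^*\lambda(y)$ is $\lambda(x^*y)$ when the left vertices agree, and $0$ otherwise.
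3. If $\deg x\not\le\deg y$ and $(y,y')$ does not match, then $\lambda(x)^*\lambda(y)\lambda(y')=0$.

Let $F_0=\mathbb C1$. For $t\ne0$, let $F_t$ be the closed span of the products $\lambda(y_1)\cdots\lambda(y_r)$ of total degree $t$. By rule 1 it suffices to use *reduced* products, in which no consecutive pair matches.

Let $x$ have degree $s$, and let $\eta$ be a reduced product of degree $s+t$. If $s\le\deg y_1$, then $\lambda(x)^*\eta\in F_t$ by rule 2. Otherwise $r\ge2$, and $\lambda(x)^*\eta=0$ by rule 3. Iterating gives $F_s^*F_{s+t}\subseteq F_t$, so Lemma 5 applies.

Let $P$ be the projection onto $G\subseteq\bigoplus_uH_u\subseteq H$, and let $t\ne0$. In $F_t$, the reduced products of length at least two are orthogonal to the single letters, by rule 3. Their ranges are orthogonal to $G$. By rule 2, the single letters span a copy of $\bigoplus_{u,v}I_t(u,v)$. Also $\lambda(x)^*g=x^*g_u$ for $g\in G$ and $x\in I_t(u,v)$. So (3) gives
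$$P\beta_t(b)P=\varphi_t(\mathbb E b)\qquad(b\in B(G)).$$
The semigroup of Lemma 5, with the projection $j(P)$, therefore dilates $\Phi$. ∎

The next lemma is Poisson randomization of time. A related exponentiation of product systems appears in [SS2].

**Lemma 7.** If a Markov semigroup $\Phi$ over $\mathbb N^3$ has a dilation with separable predual, then
$$T_t=\exp\Big(\sum_it_i(\Phi_{\varepsilon_i}-\mathrm{id})\Big),\qquad t\in\mathbb R_+^3,\tag{4}$$
has a continuous dilation with separable predual.

*Proof.* Let $(M,\alpha,p)$ dilate $\Phi$. Let $(\Xi,\mathbb P)$ be the path space of three independent Poisson processes of rate one. Cutting the $i$-th process at time $t_i$ and shifting the remainder gives $L^2(\Xi)=L^2(\Xi_t)\otimes L^2(\Xi)$. Let $\sigma_t(b)=1\otimes b$. This continuous $E_0$-semigroup is the tensor product of three CCR flows.

Let $\nu_t\in\mathbb N^3$ count the points before the cut. Let $\chi_{t,n}$ be multiplication by the indicator of $\{\nu_t=n\}$. These projections sum to $1$, commute with the range of $\sigma_t$, and satisfy $\chi_{s+t,n}=\sum_{k+l=n}\chi_{s,k}\sigma_s(\chi_{t,l})$. Hence
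$$\theta_t(a)=\sum_{n\in\mathbb N^3}(1\otimes\chi_{t,n})\,(\alpha_n\otimes\sigma_t)(a)$$
is an $E_0$-semigroup on $M\,\bar\otimes\,B(L^2(\Xi))$.

Each summand is weakly continuous in $t$. For $t\le t'$, the summands with $|n|>R$ are supported by the indicator of $\{|\nu_{t'}|>R\}$, which tends strongly to $0$ as $R\to\infty$. So $\theta$ is continuous. Its compression by $p\otimes|1\rangle\langle1|$ is $\sum_n\mathbb P(\nu_t=n)\Phi_n=T_t$. ∎

## 5. Every dilation reproduces the datum

Fix a datum, let $\varphi$ be as in §3, and put $G=\bigoplus_kG_k\oplus\mathbb C$. On $B(G)$ we have the semigroup $\Phi$ of Proposition 6 and its continuous version (4). Both have dilations.

Let $T$ be either of them, restricted to $\mathbb N^3$. Write $|t|=t_1+t_2+t_3$. Then
$$T_t(b)x=\gamma^{|t|}\varphi_t(b)x\qquad(t\in\{0,1\}^3,\ \ k,k+t\in D,\ \ b\in B(G_{k+t}),\ \ x\in G_k).\tag{5}$$
For $\Phi$ this holds with $\gamma=1$. For (4) it holds with $\gamma=e^{-1}$, because only the term $n=t$ of $\sum_n\mathbb P(\nu_t=n)\varphi_n(b)$ acts on $G_k$.

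**Proposition 8.** Let $(M,\alpha,p)$ be any dilation of $T$. There are a normal unital representation $\rho$ of $M$ on a Hilbert space $\mathcal H$, an isometry $J:Y\to\mathcal H$, and contractions
$$A\in B(Z)\otimes\rho(M)',\qquad C\in\rho(M)\otimes B(Z)$$
such that
$$A(1\otimes J)\zeta=(1\otimes J)U\zeta\quad\text{whenever }\zeta,\,U\zeta\in Z\otimes Y,$$
$$C(J\otimes1)\zeta=(J\otimes1)V\zeta\quad\text{whenever }\zeta,\,V\zeta\in Y\otimes Z.$$

*Proof.* **Step 1: operators attached to edges and faces.** The projection $e_k=|1_k\rangle\langle1_k|$ is minimal in $M$. So $\mathcal H_k=Me_k$ is a Hilbert space with $\eta^*\xi=\langle\xi,\eta\rangle e_k$, and $M$ acts normally on it by left multiplication.

Let $(k,l)$ be an edge or a face, $t=l-k$, and $x\in X(k,l)$. Define
$$\hat x=\gamma^{-|t|/2}\alpha_t(e_l)\,|x\rangle\langle1_k|\in\mathcal H_k,\qquad L(x):\mathcal H_l\to\mathcal H_k,\quad L(x)\xi=\alpha_t(\xi)\hat x.$$
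Clearly
$$L(x)a=\alpha_t(a)L(x)\qquad(a\in M).\tag{6}$$
For $x,x'\in X(k,l)$, formulas (2) and (5) give
$$\langle\hat x,\hat x'\rangle=\gamma^{-|t|}\langle T_t(e_l)x,x'\rangle=\langle x,x'\rangle,\qquad L(x')^*L(x)=\langle\hat x,\hat x'\rangle1.\tag{7}$$

Now let $(k,m)$ be a face with intermediate corner $l$. Put $s=l-k$ and $t=m-l$. For $f\in X(k,m)$, $x\in X(k,l)$ and $y\in X(l,m)$ we have
$$\hat f^*\alpha_s(\hat y)\hat x=\gamma^{-2}\,|1_k\rangle\langle f|\ \alpha_s\big(\alpha_t(e_m)|y\rangle\langle1_l|\big)\ |x\rangle\langle1_k|.$$
By (1), (2) and (5), this says
$$\langle L(x)\hat y,\hat f\rangle=\gamma^{-2}\big\langle T_s\big(T_t(e_m)|y\rangle\langle1_l|\big)x,\ f\big\rangle=\langle xy,f\rangle.\tag{8}$$

Write $f=\sum x_jy_j$ and put $g=\sum L(x_j)\hat y_j$. By (7), $\|g\|=\|f\|=\|\hat f\|$. By (8), $\langle g,\hat f\rangle=\|f\|^2$. Hence $g=\hat f$, and
$$L(f)=\sum_jL(x_j)L(y_j).\tag{9}$$

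**Step 2: the six faces.** Write $L_k^i(x)$ for the operator attached to the edge $(k,k+\varepsilon_i)$. Abbreviate $L_k^i(1)$ to $L_k^i$ when the edge space is $\mathbb C$. Apply (9) to both routes around each face. For $z\in Z$ and $\eta\in Y$, four faces give
$$L^3_{000}(z)L^1_{001}=L^1_{000}L^3_{100}(z),\qquad L^2_{000}(z)L^1_{010}=L^1_{000}L^2_{100}(z),\tag{10}$$
$$L^2_{101}(\eta)L^3_{111}(z)=L^3_{101}(\eta\otimes z)L^2_{102},\qquad L^1_{002}(z)L^2_{102}=L^2_{002}L^1_{012}(z).\tag{11}$$
For $\eta_j,\theta_j\in Y$, the other two give
$$\sum L^2_{100}(z_j)L^3_{110}(\eta_j)=\sum L^3_{100}(z_j)L^2_{101}(\theta_j)\quad\text{if }U\sum z_j\otimes\eta_j=\sum z_j\otimes\theta_j,\tag{12}$$
$$\sum L^3_{001}(\eta_j)L^1_{002}(z_j)=\sum L^1_{001}L^3_{101}(\theta_j\otimes z_j)\quad\text{if }V\sum\eta_j\otimes z_j=\sum\theta_j\otimes z_j.\tag{13}$$

Abbreviate $\alpha_{\varepsilon_i}$ to $\alpha_i$. Put $\mathcal H=\mathcal H_{001}$, and let $\rho(a)$ be left multiplication by $\alpha_2(a)$. (Note that $001+\varepsilon_2$ is the missing vertex.) Define isometries on $Y$ by
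$$J\eta=L^1_{001}L^2_{101}(\eta)e_{111},\qquad J'\eta=L^1_{010}L^3_{110}(\eta)e_{111},\qquad J''\eta=L^3_{001}(\eta)L^2_{002}e_{012}.$$
Their ranges lie in $\mathcal H$, $\mathcal H_{010}$ and $\mathcal H$ respectively.

**Step 3: the operator $A$.** Multiply (12) on the left by $L^1_{000}$, use (10), and apply the result to $e_{111}$. Under the hypothesis of (12), we get
$$\sum_jL^2_{000}(z_j)J'\eta_j=\sum_jL^3_{000}(z_j)J\theta_j.$$
Put $a_{ij}=L^3_{000}(z_i)^*L^2_{000}(z_j)$. By (7), the matrix $(a_{ij})$ is a contraction, and $J\theta_i=\sum_ja_{ij}J'\eta_j$. The displayed identity for $U(z_0\otimes\eta)=z_0\otimes\eta$ also gives $J'\eta=a_{00}^*J\eta$.

By (6) and $\alpha_2\alpha_3=\alpha_3\alpha_2$, we have $a_{ij}\alpha_3(a)=\alpha_2(a)a_{ij}$ for $a\in M$. So $A_{ij}=a_{ij}a_{00}^*$ commutes with $\rho(M)$, and $A=(A_{ij})$ has the required properties.

**Step 4: the operator $C$.** Put $v_j=L^3_{111}(z_j)e_{112}$ and $v'_j=L^1_{012}(z_j)e_{112}$. As elements of $M$ they satisfy $v_i^*v_j=\delta_{ij}e_{111}$ and $v_i'^*v'_j=\delta_{ij}e_{012}$.

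Apply (13) to the vector $L^2_{102}e_{112}$, and use (11) and then (6). Under the hypothesis of (13), we get
$$\sum_j\rho(\alpha_3(v'_j))J''\eta_j=\sum_j\rho(\alpha_1(v_j))J\theta_j.$$
Also $\rho(\alpha_1(e_{111}))J=J$ and $\rho(\alpha_3(e_{012}))J''=J''$, by (6).

Put $c_{ij}=\rho(\alpha_1(v_i)^*\alpha_3(v'_j))$. The matrix $(c_{ij})$ is a contraction, and $J\theta_i=\sum_jc_{ij}J''\eta_j$. From $V(\eta\otimes z_0)=\eta\otimes z_0$ we obtain $J''\eta=c_{00}^*J\eta$. Take $C_{ij}=c_{ij}c_{00}^*$. ∎

## 6. Proof of Theorem 2

We use the following theorem of Cleve, Liu and Paulsen [CLP, §§3–4]. Let $z_1,z_2$ be the standard basis of $\mathbb C^2$.

> There are a separable Hilbert space $K$, a unit vector $\Omega\in K$, and unitaries $U$ on $\mathbb C^2\otimes K$ and $V$ on $K\otimes\mathbb C^2$ such that $U\otimes1$ commutes with $1\otimes V$ and
> $$(U\otimes1)(1\otimes V)(z_1\otimes\Omega\otimes z_1)=2^{-1/2}\sum_{i=1}^2z_i\otimes\Omega\otimes z_i.$$

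Write $V(\Omega\otimes z_1)=2^{-1/2}\sum_{i=1}^2\eta_i\otimes z_i$. Then $U(z_1\otimes\eta_i)=z_i\otimes\Omega$, so $\|\eta_i\|=1$. Adjoin a basis vector $z_0$, extend $U$ and $V$ by the identity, and put $Y=\operatorname{span}\{\Omega,\eta_1,\eta_2\}$. This is a datum with $\dim Z=3$ and $\dim Y\le3$.

Five edge spaces equal $\mathbb C$, seven equal $Z$, three equal $Y$, and one equals $Y\otimes Z$. Three face spaces equal $Z$, and the other three have dimension at most $9$. Hence
$$n=\dim G\le11+44+36+1=92.$$

For $d=3$, take $T=\Phi$ or the semigroup (4). By §§3–4, it has a continuous dilation with separable predual. Compressing to $p^\sharp$ gives (i).

For (ii), let $(M,\alpha,p)$ be any dilation. Restrict it to $\mathbb N^3$ and apply Proposition 8. It suffices to show that $R=\rho(M)$ is not semifinite. The connection between embezzlement and type III algebras is known ([LSWW]; see also [H]). We give a direct proof of the version we need.

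Put $\xi=J\Omega$, $\xi_i=J\eta_i$ and $b_i=C_{i1}\in R$ for $i=1,2$. Let $\omega(a)=\langle a\xi,\xi\rangle$. Proposition 8 gives
$$b_i\xi=2^{-1/2}\xi_i,\qquad\sum_ib_i^*b_i\le1,\qquad A(z_1\otimes\xi_i)=z_i\otimes\xi.$$
Since $\sum\|b_i\xi\|^2=1$, we have
$$\xi=\sum_ib_i^*b_i\xi=2^{-1/2}\sum_ib_i^*\xi_i.$$
Likewise, the contraction $A$ preserves the norm of $z_1\otimes\xi_j$, so $A^*A$ fixes that vector. As $A$ commutes with $1\otimes R$, it follows that
$$\langle a\xi_i,\xi_j\rangle=\langle z_i\otimes a\xi,\ z_j\otimes\xi\rangle=\delta_{ij}\,\omega(a)\qquad(a\in R).$$
Combining the last two formulas gives
$$\omega(a)=\tfrac12\sum_{i,j}\langle b_jab_i^*\xi_i,\xi_j\rangle=\omega(\Lambda(a)),\qquad\text{where }\Lambda(a)=\tfrac12\sum_ib_iab_i^*.$$
The map $\Lambda$ is positive and contractive.

Suppose $R$ has a faithful normal semifinite trace $\tau$. For $a\ge0$,
$$\tau(\Lambda(a))=\tfrac12\,\tau\Big(a^{1/2}\sum_ib_i^*b_i\,a^{1/2}\Big)\le\tfrac12\tau(a).$$
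Let $0\le a\le1$ with $\tau(a)<\infty$, and let $a_\infty$ be a $\sigma$-weak cluster point of the sequence $\Lambda^k(a)$. Lower semicontinuity gives $\tau(a_\infty)=0$, so $a_\infty=0$. Therefore $\omega(a)=\omega(a_\infty)=0$. But there is a net of projections of finite trace increasing to $1$, and $\omega$ is a normal state. This contradiction proves (ii).

For $d>3$, let the additional parameters act trivially. Every dilation of the resulting semigroup restricts to a dilation of the three-parameter one. ∎

## 7. Proof of Theorem 3

Let $C_{qa}$ be the closure of the set of correlations $\langle(P^x_a\otimes R^y_b)\xi,\xi\rangle$, where $\xi$ is a unit vector in a tensor product of Hilbert spaces and $(P^x_a)_a$, $(R^y_b)_b$ are projection-valued measures. By Naimark dilation, positive operator-valued measures give the same set. Ji, Natarajan, Vidick, Wright and Yuen [JNVWY] proved:

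> There are finite families of projection-valued measures $(P^x_a)_a$ and $(R^y_b)_b$ on a Hilbert space $K$, with finitely many outcomes and $[P^x_a,R^y_b]=0$, and a unit vector $\Omega$, such that the correlation $\mu(a,b|x,y)=\|P^x_aR^y_b\Omega\|^2$ is not in $C_{qa}$.

We may take $K$ separable, use one index set for $x$ and $y$, and let the outcomes form a finite cyclic group. Let $Z$ have a basis consisting of $z_0$ and vectors $z_{x,c}$. Define
$$U(z_{x,c}\otimes\eta)=\sum_az_{x,c+a}\otimes P^x_a\eta,\qquad V(\eta\otimes z_{y,c})=\sum_bR^y_b\eta\otimes z_{y,c+b},$$
and let both act as the identity on the $z_0$ component. With $Y=\operatorname{span}\{P^x_aR^y_b\Omega\}$, this is a datum. Note that $Y$ contains $\Omega$ and every $R^y_b\Omega$. The associated semigroup $\Phi$ on $B(G)$ has a dilation, by Proposition 6.

Suppose that $\Phi^{(r)}\to\Phi$ and that each $\Phi^{(r)}$ has a full dilation. It then acts on a type I factor $M_r$. In $M_r$, define all the objects in the proof of Proposition 8 by the same formulas, with $\gamma=1$. They are bounded uniformly in $r$.

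Identity (6) remains exact, so the entries of $A$ and $C$ still lie in $\rho(M_r)'$ and $\rho(M_r)$ respectively. The expressions for inner products in (7) and (8) in terms of $T$ remain exact with $T=\Phi^{(r)}$, and they converge to the stated values. Thus (7) and (8) hold up to $o(1)$. Hence $\|g-\hat f\|\to0$, and (9)–(13) hold up to $o(1)$ in norm.

Steps 3 and 4 use these identities finitely many times. So $\|A\|,\|C\|\le1+o(1)$, $J^*J\to1$, and the two formulas of Proposition 8 hold up to $o(1)$. Rescale $A$ and $C$ to be contractions, and put
$$A^x_a=A_{(x,a),(x,0)},\qquad C^y_b=C_{(y,b),(y,0)},\qquad\xi=J\Omega/\|J\Omega\|.$$
Then $A^x_aC^y_b\xi=JP^x_aR^y_b\Omega+o(1)$. Consequently,
$$\big\langle(A^x_a)^*A^x_a\,(C^y_b)^*C^y_b\,\xi,\ \xi\big\rangle\longrightarrow\mu(a,b|x,y).$$

We have $\sum_a(A^x_a)^*A^x_a\le1$ and $\sum_b(C^y_b)^*C^y_b\le1$. Add each deficit to one outcome, to obtain positive operator-valued measures. This changes the correlation by $o(1)$, because the added terms are nonnegative and $\sum_{a,b}\mu(a,b|x,y)=1$.

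Since $\rho(M_r)$ is a type I factor, it and its commutant act on the two factors of a tensor product. So these correlations lie in $C_{qa}$. Hence $\mu\in C_{qa}$, a contradiction. ∎
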